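\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Slow}{\mathrm{Slow}}
\newcommand{\Fast}{\mathrm{Fast}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the divergence of shape fluctuation]
{A short proof of the divergence of shape fluctuation in first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakajima proved that, for useful distributions, the first-passage ball of
radius $t$ in $\Z^d$ deviates from any given convex set by more than
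$c\log t$ inside any given cone, except on an event of stretched-exponentially
small probability. We give a short proof by successive conditioning, which
needs no resampling. It also improves the probability bounds.
\end{abstract}

\maketitle

\section{Introduction}
First-passage percolation describes the spread of a fluid through a random
medium. Fix $d\ge2$, and let $E^d$ be the set of nearest-neighbor edges of
$\Z^d$. The edges carry independent weights $\tau_e\in[0,\infty)$ with a common
distribution $F$. A nearest-neighbor path $\gamma=(v_0,\dots,v_m)$ has passage
time
$$T(\gamma)=\sum_{i=1}^m\tau_{\{v_{i-1},v_i\}}.$$
For $x\in\R^d$, let $[x]\in\Z^d$ be obtained by rounding each coordinate down.
The first passage time between $x,y\in\R^d$ and the ball of radius $t$ are
$$T(x,y)=\inf_{\gamma:[x]\to[y]}T(\gamma),\qquad
B(t)=\{x\in\R^d\mid T(0,x)\le t\}.$$

\subsection{Background and related works}
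By the shape theorem of Cox and Durrett \cite{CD81}, $B(t)/t$ converges under
mild assumptions to a deterministic convex body. When the weights have an
exponential moment, the results of Kesten \cite{Kes93} and Alexander
\cite{Alex97} bound the distance between $B(t)$ and the dilated limit by
$t^{1/2}$, up to logarithmic factors. Lower bounds on fluctuations in the plane
go back to Pemantle and Peres \cite{PP94} and Newman and Piza \cite{NP95}; see
also Chatterjee \cite{Cha19}. In higher dimensions, Zhang \cite{Zhang06} proved
a logarithmic lower bound on the shape fluctuation for Bernoulli weights.
Nakajima \cite{Nak20} extended it to general distributions, in the following
setting.

\begin{Def}
For $\Gamma\subset\R^d$ and $l>0$, put
$$\Gamma^-_l=\{x\in\Gamma\mid \dist(x,\Gamma^c)\ge l\},\qquad
\Gamma^+_l=\{x\in\R^d\mid \dist(x,\Gamma)\le l\},$$
where distances are Euclidean. For $A,L\subset\R^d$, the \emph{fluctuation} of
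$A$ from $\Gamma$ inside $L$ is
$${\rm F}_L(A,\Gamma)=\inf\{l>0\mid
\Gamma^-_l\cap L\subset A\cap L\subset\Gamma^+_l\cap L\}.$$
The cone with direction $\theta\in\mathbb S^{d-1}$ and opening $r>0$ is
$$L(\theta,r)=\{sv\mid s\ge0,\ v\in\R^d,\ |v-\theta|\le r\}.$$
\end{Def}

\begin{Def}
Let $F^-$ be the minimum of the support of $F$. Let $p_c(d)$ and $\vec p_c(d)$
be the thresholds of bond percolation and oriented bond percolation on $\Z^d$.
As in \cite{BK93}, $F$ is called \emph{useful} if either $F^-=0$ and
$\P(\tau_e=0)<p_c(d)$, or $F^->0$ and $\P(\tau_e=F^-)<\vec p_c(d)$.
\end{Def}

The proof in \cite{Nak20} selects many locations on $\partial\Gamma$ and counts
those at which $B(t)$ deviates from $\Gamma$. A resampling argument in the style
of van den Berg and Kesten \cite{BK93} compares the probabilities of consecutive
values of this count, and the comparison is iterated. For this one has to show
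that resampling at one location does not affect the others, which calls for
local and global regularity events and their error terms.

We keep two ideas from \cite{Nak20}. One is to test $B(t)$ at many separated
locations. The other, which comes from \cite{BK93}, is that a path with weights
close to $F^-$ beats the typical passage time by an amount proportional to its
length. The resampling, the regularity events and the count are all replaced by
one short induction, Lemma~\ref{lem:key}, in which the locations may influence
each other arbitrarily.

The use of unexplored weights next to the growing ball is a familiar device.
Manin, Rold\'an and Schweinhart \cite{MRS} use it to create holes in the Eden
model, and Damron, Gold, Lam and Shen \cite{DGLS} do so for general weights.
They condition on the ball itself, which for general weights biases the edges
on its boundary. We reveal deterministic boxes instead, one whole box at a time,
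so that no bias arises.

\subsection{Main results}
\begin{thm}\label{thm:exp}
Let $F$ be useful, with $\E e^{\alpha\tau_e}<\infty$ for some $\alpha>0$. Given
$\theta\in\mathbb S^{d-1}$, $r>0$ and $\beta\in(0,1)$, there are $c,C>0$ such
that
$$\P\big({\rm F}_{L(\theta,r)}(B(t),\Gamma)\le c\log t\big)\le C\exp(-t^\beta)$$
for all $t>0$ and all nonempty convex sets $\Gamma\subset\R^d$.
\end{thm}

The main theorem of \cite{Nak20} is this statement with the bound $C\exp(-t^c)$,
for closed convex sets containing $0$. To recover it, take $\beta=1/2$ and
decrease $c$ so that $c\le 1/2$; for $t<1$ the event is empty.

\begin{thm}\label{thm:poly}
Let $F$ be useful, with $\E\tau_e^\kappa<\infty$ for some real $\kappa>0$. Given
$\theta\in\mathbb S^{d-1}$, $r>0$ and $\beta\in(0,2d\kappa)$, there are $c,C>0$
such that
$$\P\big({\rm F}_{L(\theta,r)}(B(t),\Gamma)\le c\log t\big)\le Ct^{-\beta}$$
for all $t>0$ and all nonempty convex sets $\Gamma\subset\R^d$.
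\end{thm}

The second theorem of \cite{Nak20} is the case $\kappa=2m$, $\beta=2dm$, with $m$
a positive integer.

\begin{remark}
Apart from the endpoints, neither range of $\beta$ can be enlarged. Take
$\Gamma=\{0\}$. With probability $\P(\tau_e>t)^{2d}$ we have $B(t)=[0,1)^d$, and
then the fluctuation is at most $\sqrt d$. Thus exponential weights exclude
$\beta>1$ in Theorem~\ref{thm:exp}, and Pareto weights of index slightly above
$\kappa$ exclude $\beta>2d\kappa$ in Theorem~\ref{thm:poly}.
\end{remark}

\subsection{Notation and terminology}
\begin{itemize}
\item We write $|\cdot|$ for the Euclidean norm, $|\cdot|_1$ for the $\ell^1$
norm, and $\sharp I$ for the cardinality of a set $I$.
\item A \emph{box} is a set $Q(y,R)=\{v\in\Z^d\mid |v-y|_1\le R\}$ with
$y\in\Z^d$. Its edges are those with both endpoints in it.
\item For $V\subset\Z^d$, $T_V(v,w)$ is the infimum of $T(\gamma)$ over the paths
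from $v$ to $w$ with all vertices in $V$. Throughout, $\inf\emptyset=\infty$.
\item The threshold implicit in ``for large $t$'' never depends on $\Gamma$.
\end{itemize}

\subsection{Heuristics behind the proof}
Suppose that $B(t)$ is close to $\Gamma$. Along $\partial\Gamma$ we find many
deterministic pairs $y_i,z_i$, at distance at most $k\approx c\log t$ from each
other, such that the fluid has reached $y_i$ at time $t$ but has not reached
$z_i$. Surround $y_i$ by a box whose radius $R$ is a large multiple of $k$.

Consider the first box that the fluid touches. The time $s$ and the place of
this contact are determined by the weights outside the boxes. Fix $b$ slightly
larger than $F^-$. If the remaining time $t-s$ is less than $bR$, then typical
weights in the box prevent the fluid from reaching $y_i$. If it is at least $bR$,
then a single path of small weights carries the fluid to $z_i$. So, whatever $s$
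is, this box spoils the event with probability at least $e^{-O(k)}$, which is a
small negative power of $t$. We now reveal the box, regard it as part of the
outside, and repeat.

\section{Proof of Theorem \ref{thm:exp}}
Convexity enters only through the following fact, a variant of
\cite[Lemma~2.1]{Nak20}.

\begin{lem}\label{lem:convex}
Let $\Gamma\subset\R^d$ be nonempty and convex, and let $l>0$. For every
$x\notin\Gamma^-_l$ there is $z\notin\Gamma^+_l$ with $|z-x|=2l$.
\end{lem}
\begin{proof}
There is $w\notin\Gamma$ with $|x-w|<l$. By separation, some unit vector $\nu$
satisfies $\nu\cdot v\le\nu\cdot w$ for all $v\in\Gamma$. Then $z=x+2l\nu$ has
$\dist(z,\Gamma)\ge\nu\cdot(z-w)\ge 2l-|x-w|>l$.
\end{proof}

Usefulness enters only through the following standard estimate of van den Berg
and Kesten, which is also an input in \cite{Nak20}. It is the only result on
first-passage percolation that we quote.

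\begin{lem}[{\cite[Lemma~5.5]{BK93}}]\label{lem:BK}
For every useful $F$ there are $b>F^-$ and $D>0$ such that
$$\P\big(T(v,w)<b|v-w|_1\big)\le e^{-D|v-w|_1}\qquad\text{for all }v,w\in\Z^d.$$
\end{lem}

\begin{remark}
The standing assumption of a finite mean in \cite{BK93} plays no role here:
replacing $\tau_e$ by $\min\{\tau_e,F^-+1\}$ preserves $F^-$ and usefulness, and
can only decrease $T$. When $F$ has no atom at $F^-$, the lemma is just a union
bound. Indeed, choose $\lambda>0$ with $2d\,\E e^{-\lambda(\tau_e-F^-)}\le1/8$ and
put $b=F^-+\lambda^{-1}\log2$. For $|v-w|_1=N\ge1$, Markov's inequality summed
over self-avoiding paths bounds the probability by
$2^N\sum_{j\ge N}8^{-j}\le2^{-N}$.
\end{remark}

The next lemma is the main step. It involves neither $\Gamma$ nor any moment
condition.

\begin{lem}\label{lem:key}
Let $F$ be useful. There are integers $K,k_0\ge1$ and a number $q\in(0,1)$,
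depending only on $F$ and $d$, with the following property. Let $k\ge k_0$ be an
integer, and let $y_1,z_1,\dots,y_n,z_n\in\Z^d$ satisfy $|y_i-z_i|_1\le k$.
Assume that the boxes $Q(y_i,Kk)$ are pairwise disjoint and do not contain $0$.
Then, for every $t>0$,
$$\P\big(T(0,y_i)\le t<T(0,z_i)\text{ for all }i\big)\le(1-q^k)^n.$$
\end{lem}

Its proof is at the end of this section. We first deduce a bound that gives both
theorems.

\begin{prop}\label{prop:main}
Let $F$ be useful, $\theta\in\mathbb S^{d-1}$, $r>0$ and $0<\beta<\eta$. There is
$c>0$ such that, for large $t$ and all nonempty convex $\Gamma\subset\R^d$,
$$\P\big({\rm F}_{L(\theta,r)}(B(t),\Gamma)\le c\log t\big)
\le\exp(-t^\beta)+\max_{z\in\Z^d,\ |z|_1\le t^\eta}\P(T(0,z)>t).$$
\end{prop}
\begin{proof}
Put $\e=(\eta-\beta)/4$, choose $c>0$ with $4dc\log(1/q)<\e$, and set
$$l=2c\log t,\qquad k=\lceil d(2l+2)\rceil,\qquad n=\lceil t^{\beta+\e}\rceil.$$
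For large $t$ we have $k\ge k_0$ and $q^k\ge t^{-\e}$. Write $L=L(\theta,r)$, and
let $\mathcal E$ be the event to be estimated. On $\mathcal E$ the fluctuation is
less than $l$, so
\begin{equation}\label{eq:inout}
T(0,y)\le t\ \text{ for all }y\in L\cap\Gamma^-_l,\qquad
T(0,z)>t\ \text{ for all }z\in L\setminus\Gamma^+_l.
\end{equation}

Take a unit vector $u$ orthogonal to $\theta$, and consider the following points
on $n$ parallel rays:
$$x_{i,j}=(t^{\beta+3\e}+j)\,\theta+i\,t^\e u,
\qquad 1\le i\le n,\quad j=0,1,2,\dots$$
The cone $L$ contains the Euclidean ball of radius $rs$ about $s\theta$ for every
$s>0$, and $nt^\e+2l\le rt^{\beta+3\e}$ for large $t$. Hence $L$ contains every
point within distance $2l$ of any $x_{i,j}$. Define the deterministic indices
$$j(i)=\inf\{j\ge0\mid x_{i,j}\notin\Gamma^-_l\}.$$

If $j(i)=\infty$ for some $i$, then
$\P(\mathcal E)\le\inf_j\P(T(0,x_{i,j})\le t)=0$ by \eqref{eq:inout} and
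Lemma~\ref{lem:BK}. So assume that every $j(i)$ is finite.
Lemma~\ref{lem:convex} then gives points $z_i\in L\setminus\Gamma^+_l$ with
$|z_i-x_{i,j(i)}|=2l$.

If $j(i)=0$ for some $i$, then $|z_i|=O(t^{\beta+3\e})$, so
$|[z_i]|_1\le t^\eta$ for large $t$. As
$\P(\mathcal E)\le\P(T(0,z_i)>t)$ by \eqref{eq:inout}, the claimed bound holds.

Otherwise, put $y_i=x_{i,j(i)-1}\in L\cap\Gamma^-_l$ for each $i$. Since
$|y_i-z_i|\le2l+1$, we have $|[y_i]-[z_i]|_1\le k$. The points $0,y_1,\dots,y_n$
are at mutual distance at least $t^\e$, while $Kk=O(\log t)$. So for large $t$
the boxes $Q([y_i],Kk)$ are pairwise disjoint and avoid $0$. By \eqref{eq:inout}
and Lemma~\ref{lem:key},
\[
\P(\mathcal E)\le(1-q^k)^n\le\exp(-nt^{-\e})\le\exp(-t^\beta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Apply Proposition~\ref{prop:main} with any $\eta\in(\beta,1)$. If
$|z|_1\le t^\eta$, then Markov's inequality along a fixed path of $|z|_1$ edges
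gives, for large $t$,
$$\P(T(0,z)>t)\le e^{-\alpha t}\big(\E e^{\alpha\tau_e}\big)^{t^\eta}
\le\exp(-t^\beta).$$
This proves the theorem for large $t$ with $C=2$. Increasing $C$ covers the
remaining values of $t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Take $b,D$ from Lemma~\ref{lem:BK}. Fix $a\in(F^-,b)$ and an integer $K\ge1$ with
$(K+1)a\le Kb$, and put
$$q=\min\big\{\P(\tau_e\le a)^{K+1},\,1/2\big\}>0.$$
Write $R=Kk$, and choose $k_0$ so that $(2R+1)^de^{-DR}\le1/2$ for all
$k\ge k_0$. Let $Q_i=Q(y_i,R)$ and $S_i=\{v\in\Z^d\mid|v-y_i|_1=R\}$. The events
\begin{align*}
\Slow_i&=\{T_{Q_i}(v,y_i)\ge bR\text{ for all }v\in S_i\},\\
\Fast_i(x)&=\{T_{Q_i}(x,z_i)\le bR\},\qquad x\in Q_i,
\end{align*}
depend only on the weights in $Q_i$, and each has probability at least $q^k$.
For the first, $T_{Q_i}\ge T$, so Lemma~\ref{lem:BK} and a union bound give
probability at least $1/2$. For the second, go from $x$ to $y_i$ and then to
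$z_i$ in the fewest steps. This path stays in $Q_i$ and has at most $(K+1)k$
steps. With probability at least $q^k$ all its weights are at most $a$, and then
its passage time is at most $(K+1)ka\le bR$.

Let $A$ be the event in the lemma. For $I\subset\{1,\dots,n\}$ and
$\omega\in[0,\infty)^{E^d}$, let $\P_{I,\omega}$ be the law under which the edges
of the boxes $Q_i$, $i\in I$, have independent weights with distribution $F$,
while every other edge $e$ is frozen at the weight $\omega_e$. We claim that
\begin{equation}\label{eq:ind}
\P_{I,\omega}(A)\le(1-q^k)^{\sharp I}\qquad\text{for all $I$ and all $\omega$.}
\end{equation}
The lemma follows by taking $I=\{1,\dots,n\}$ and averaging over $\omega$.

We prove \eqref{eq:ind} by induction on $\sharp I$. It is trivial for
$I=\emptyset$. For $I\ne\emptyset$, put
$$U=\bigcup_{i\in I}Q_i,\qquad
s=\min_{v\in U}T_{(\Z^d\setminus U)\cup\{v\}}(0,v).$$
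These restricted times involve only frozen edges. So $s$ is not random under
$\P_{I,\omega}$, and we can fix a nonrandom minimizer $x$. Let $i\in I$ be the
index with $x\in Q_i$. Whatever the unfrozen weights are, $T(0,x)\le s$, and
every path from $0$ to $U$ spends time at least $s$ up to its first visit to
$U$. There are two cases.

\smallskip
\emph{Case 1: $s+bR\le t$.} Let $G=\Fast_i(x)$. On $G$ we have
$T(0,z_i)\le s+bR\le t$, so $A$ fails.

\smallskip
\emph{Case 2: $s+bR>t$.} Let $G=\Slow_i$. Since $0\notin Q_i$, every path from
$0$ to $y_i$ visits $S_i$, and it stays in $Q_i$ after its last such visit. The
part up to that visit takes time at least $s$. On $G$, the rest takes time at
least $bR$. Thus on $G$ we have $T(0,y_i)\ge s+bR>t$, so $A$ fails.

\smallskip
In either case, $G$ depends only on the weights in $Q_i$, has probability at
least $q^k$, and excludes $A$. Conditioning on the weights in $Q_i$ turns
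$\P_{I,\omega}$ into a law of the form $\P_{I\setminus\{i\},\omega'}$. By Fubini's
theorem and the induction hypothesis,
\[
\P_{I,\omega}(A)=\P_{I,\omega}(A\cap G^c)
\le\P(G^c)\,\sup_{\omega'}\P_{I\setminus\{i\},\omega'}(A)
\le(1-q^k)^{\sharp I}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:poly}}
Only the estimate of the last term in Proposition~\ref{prop:main} changes. As in
\cite{CD81,Nak20}, we use disjoint paths. Let $\mathbf e_1,\dots,\mathbf e_d$ be
the coordinate vectors. There are $2d$ edge-disjoint paths from $0$ to
$\mathbf e_1$ with at most $9$ edges each: the edge $\{0,\mathbf e_1\}$ itself,
the paths $(0,\pm\mathbf e_j,\mathbf e_1\pm\mathbf e_j,\mathbf e_1)$ for
$2\le j\le d$, and the boundary of the rectangle
$[-1,2]\times[0,2]\times\{0\}^{d-2}$ with the edge $\{0,\mathbf e_1\}$ removed.
By independence,
$$\P(T(0,\mathbf e_1)>s)\le\big(9\,\P(\tau_e>s/9)\big)^{2d}
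\qquad\text{for all }s>0.$$
If $z\in\Z^d$ and $|z|_1=N\ge1$, then the triangle inequality, the symmetries of
the lattice and Markov's inequality give
$$\P(T(0,z)>t)\le N\,\P(T(0,\mathbf e_1)>t/N)
\le C'N^{1+2d\kappa}\,t^{-2d\kappa},$$
where $C'=(9^{1+\kappa}\E\tau_e^\kappa)^{2d}$. Put
$\eta=(2d\kappa-\beta)/(1+2d\kappa)>0$, so that the right side is at most
$C't^{-\beta}$ for $N\le t^\eta$. Proposition~\ref{prop:main}, applied with the
exponents $\eta/2<\eta$, provides $c>0$ such that, for large $t$,
$$\P\big({\rm F}_{L(\theta,r)}(B(t),\Gamma)\le c\log t\big)
\le\exp(-t^{\eta/2})+C't^{-\beta}\le(C'+1)\,t^{-\beta}.$$
Increasing the constant covers all $t>0$.\qed

\end{document}
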